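\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand\bE{\mathbb{E}}
\newcommand\bL{\mathbb{L}}
\newcommand\bR{\mathbb{R}}
\newcommand\bW{\mathbb{W}}
\newcommand\cA{\mathcal{A}}
\newcommand\cF{\mathcal{F}}
\newcommand\cK{\mathcal{K}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The Neumann problem for SPDEs in non-smooth domains]{An unweighted $L_p$-theory of the Neumann problem for stochastic partial differential equations in non-smooth domains}
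\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Neumann (conormal) problem for second-order stochastic partial differential equations with gradient noise is uniquely solvable in the unweighted space $W^1_p$, for every $p\in[2,\infty)$. The noise need not be small or tangent to the boundary. The domain is sufficiently flat in the sense of Reifenberg, for instance of class $C^1$. The coefficients are random, measurable in time, and satisfy small oscillation conditions of the type used in the whole space. Arbitrary bounded convex domains are covered when the second-order coefficients are symmetric and depend only on $x$. In $C^1$ and convex domains, continuous coefficients and bounded free terms give solutions that are $C^{1-\varepsilon}$ in space up to the boundary. The corresponding statements for the Dirichlet problem are known to be false.
\end{abstract}

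\maketitle

\section{Introduction}

Gradient noise transports the solution of a stochastic partial differential equation (SPDE) along Brownian paths. If it has a component normal to the boundary of the domain, the boundary acts on the solution as a rough moving wall. How much regularity survives then depends on the boundary condition. This paper concerns conditions of Neumann type. We consider
\begin{equation}\label{main}
\begin{cases}
du=\big(D_i(a^{ij}D_ju+f^i(u))+f^0(u,Du)\big)dt+\big(\sigma^{ik}D_iu+g^k(u)\big)dw^k_t,\\
n_i\big(a^{ij}D_ju+f^i(u)\big)=0\quad\text{on }\partial\cO,\\
u(0,\cdot)=u_0,
\end{cases}
\end{equation}
in a bounded domain $\cO\subset\bR^d$, $d\ge2$, with outer normal $n$. The $w^k$ are independent Wiener processes, and repeated indices are summed. The coefficients depend on $(\omega,t,x)$ and satisfy the stochastic parabolicity condition.

We show that for this problem the boundary causes no loss in first-order regularity. For the linear equation with $u_0=0$, our main estimate is
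\begin{equation}\label{intro}
\bE\int_0^T\|u\|_{W^1_p(\cO)}^p\,dt\le N\,\bE\int_0^T\Big(\sum_{i=0}^d\|f^i\|_{L_p(\cO)}^p+\|g\|_{L_p(\cO;l_2)}^p\Big)dt,\qquad 2\le p<\infty .
\end{equation}
It holds in Reifenberg flat domains, with $a$ of small mean oscillation and $\sigma$ of small oscillation in $x$. No regularity in $t$ is required. These are essentially the conditions of Krylov's theorem \cite{K09} in the whole space. The estimate also holds in every bounded convex domain when $a=a(x)$ is symmetric.

The Dirichlet problem behaves differently. Krylov \cite{K03} showed that, even for constant coefficients on a half line, the H\"older exponent at the boundary can be arbitrarily small. Hence \eqref{intro} has no Dirichlet analogue for large $p$. One has to use weights that let the derivatives blow up \cite{K94,KL99,Kim04}, or assume that the noise is tangent to the boundary \cite{F90,Du20,Du26}. Without tangency, H\"older continuity with some small exponent was proved in \cite{G19}.

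For Neumann conditions, \eqref{intro} with $p=2$ is part of the variational theory \cite{KR81}. For larger $p$, semigroup methods apply when the gradient noise is absent or small \cite{NVW12,LV21}, and Meyers-type arguments reach exponents close to $2$ \cite{A24}. Viscosity solutions in convex domains are studied in \cite{GS24}. Estimates like \eqref{intro} for large $p$ are the linear input in the approach to nonlinear SPDEs surveyed in \cite{AV25}.

The closest work, and our starting point, is the paper of Kim and Ryu \cite{KR26}. They treat arbitrary gradient noise in the half space, with coefficients independent of $x$ and the condition $D_du=0$. They prove solvability in weighted spaces of arbitrary order and deduce $C^{1-\varepsilon}$ regularity up to the boundary. To our knowledge, \eqref{intro} with general gradient noise was not known for large $p$ in any bounded domain.

In the deterministic case, $W^1_p$ estimates for the conormal problem are known in Reifenberg flat domains; see \cite{BW05,DK12} for elliptic and \cite{DJK} for parabolic equations. For the Laplacian in convex domains, see \cite{GSh10}. There are three obstacles to extending these results to \eqref{main}.

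First, the usual real variable methods take a supremum of local estimates over all scales. For an SPDE the local estimates hold only in expectation, and the supremum cannot be moved inside. The random shift that removes the noise in the whole space does not preserve $\cO$. We instead estimate $Du$ separately in each dyadic layer along the boundary, and add the results. Layers are also the basis of the weighted theory \cite{KL99}. The new point is that the gradient in one layer is bounded by a \emph{small} multiple of its $L_q$ average over a much larger ball, with $q<p$. These averages can be summed over all scales by the maximal theorem in $x$, for each fixed $(\omega,t)$. Comparison with a simpler equation goes back to \cite{CP98}, and the use of a gap between exponents to handle the oscillation of $a$ follows \cite{K07}.

Second, the small factor requires a gradient estimate for the equation with frozen coefficients. As in \cite{KR26}, we use that the normal derivative solves a Dirichlet problem. Here its boundary values are nonzero and only measurable in time, because the conormal direction depends on $t$. We control it by Bernstein's method and a barrier. In convex domains we use the sign of the second fundamental form, as in \cite{Gr85,GSh10}.

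Third, a Reifenberg flat boundary cannot be flattened by a change of variables. Reflection \cite{DK12} produces a term containing the time derivative of $u$, which is handled in \cite{DJK} by half time derivatives. Solutions of SPDEs do not have half a time derivative in $L_p$. We reflect and mollify at an intermediate scale, so that no such term appears.

Section \ref{sec2} contains the statements. Section \ref{sec3} collects energy, interior, and Poincar\'e estimates. The frozen equation is studied in Section \ref{sec4}, and the a priori estimate is proved in Section \ref{sec5}. The proofs are completed in Section \ref{sec6}.

We use the following notation. A point of $\bR^d$ is $x=(x',x_d)$, and $\bR^d_+=\{x_d>0\}$. We put $Q_r(t,x)=(t-r^2,t)\times B_r(x)$, $B_r=B_r(0)$, $Q_r=Q_r(0,0)$, and $\rho(x)=\dist(x,\partial\cO)$. The average of $\phi$ over a ball $B$ is $\phi_B$, and $(\cdot,\cdot)$ is the $L_2$ pairing in $x$. The symbol $|\cdot|$ denotes the operator norm for $a$, and the Euclidean or $l_2$ norm otherwise.

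\section{Preliminaries and main results}\label{sec2}

\subsection{Function spaces and solutions}

The probability space $(\Omega,\cF,\mathbb P)$ carries a filtration $(\cF_t)$ satisfying the usual conditions, and the $w^k$ are $(\cF_t)$-Wiener processes. The predictable $\sigma$-field is $\cP$. For a stopping time $\tau\le T<\infty$, set
\[
\bL_p(\tau)=L_p((0,\tau],\cP;L_p(\cO)),\qquad \bW^1_p(\tau)=L_p((0,\tau],\cP;W^1_p(\cO)).
\]
We use the same symbols for vector-valued and $l_2$-valued functions, and write $\bW^1_p(E)$ for the corresponding space on a subset $E$ of $\bR^{d+1}$.

\begin{definition}
A function $u\in\bW^1_2(\tau)$ is a solution to \eqref{main} if it has a continuous adapted $L_2(\cO)$-valued version such that, for every $\varphi\in W^1_2(\cO)$, almost surely for all $t\le\tau$,
\begin{multline}\label{weak}
(u(t),\varphi)=(u_0,\varphi)+\int_0^t\big[(f^0(u,Du),\varphi)-(a^{ij}D_ju+f^i(u),D_i\varphi)\big]ds\\
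+\int_0^t(\sigma^{ik}D_iu+g^k(u),\varphi)\,dw^k_s .
\end{multline}
\end{definition}

The boundary condition is expressed by the choice of test functions, so the normal need not exist.

\subsection{Main results}

\begin{assumption}\label{as1}
The functions $a^{ij}$ and $\sigma^{ik}$ are defined for all $x\in\bR^d$ and are $\cP\otimes\mathcal B(\bR^d)$-measurable. For some $\delta\in(0,1]$ and all $\omega,t,x,\xi$,
\[
|a|\le\delta^{-1},\qquad \big(a^{ij}-\tfrac12\sigma^{ik}\sigma^{jk}\big)\xi_i\xi_j\ge\delta|\xi|^2 .
\]
\end{assumption}

The matrix $a$ need not be symmetric. The next assumption contains a parameter $\gamma>0$.

\begin{assumption}[$\gamma$]\label{as2}
There is $R_0>0$ such that, for all $(\omega,t)$ and all balls $B$ of radius at most $R_0$,
\begin{equation}\label{osc}
\big(|a-a_B|\big)_B\le\gamma,\qquad \sup_{x,y\in B}|\sigma(t,x)-\sigma(t,y)|\le\gamma .
\end{equation}
Moreover, one of the following holds.

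(A) For all $x_0\in\partial\cO$ and $r\le R_0$, there is a unit vector $e$ such that
\[
B_r(x_0)\cap\{(x-x_0)\cdot e>\gamma r\}\subset B_r(x_0)\cap\cO\subset\{(x-x_0)\cdot e>-\gamma r\}.
\]
In this case we put $K=1$.

(B) The domain $\cO$ is convex, contains a ball of radius $r_0\ge R_0$, and has diameter at most $Kr_0$. The matrix $a$ is symmetric and independent of $(\omega,t)$.
\end{assumption}

\begin{assumption}\label{as3}
The functions $f^i(t,x,u)$, $1\le i\le d$, $f^0(t,x,u,\xi)$, and $g(t,x,u)$ are predictable, jointly measurable, and Lipschitz in $u$ and $\xi$ with a constant $L$. Their values at $u=0$, $\xi=0$, denoted by $f^i(0)$ and $g(0)$, belong to $\bL_p(\tau)$.
\end{assumption}

\begin{theorem}\label{thm1}
Let $p\in[2,\infty)$. There is $\gamma=\gamma(d,p,\delta,K)>0$ with the following property. Suppose that Assumptions \ref{as1}, \ref{as2}$(\gamma)$, and \ref{as3} hold, and that $u_0\in L_p(\Omega,\cF_0;W^1_p(\cO))$. Then \eqref{main} has a unique solution $u\in\bW^1_p(\tau)$, and
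\begin{equation}\label{est}
\|u\|_{\bW^1_p(\tau)}\le N\cN,\qquad
\cN:=\big(\bE\|u_0\|^p_{W^1_p}\big)^{1/p}+\sum_{i=0}^d\|f^i(0)\|_{\bL_p(\tau)}+\|g(0)\|_{\bL_p(\tau)},
\end{equation}
where $N=N(d,p,\delta,K,R_0,L,T)$.
\end{theorem}

\begin{remark}\label{rem1}
$(i)$ Condition (A) is Reifenberg flatness. It allows Lipschitz domains with a small constant and some domains with fractal boundary. A bounded $C^1$ domain satisfies (A) for every $\gamma$, with a suitable $R_0$. The same is true of \eqref{osc} if $a$ is VMO in $x$ and $\sigma$ is uniformly continuous in $x$, both uniformly in $(\omega,t)$. For such coefficients the theorem applies to all $p\ge2$ at once, in $C^1$ domains and in case (B).

$(ii)$ Some geometric condition is needed even if $\sigma=0$. In a planar sector of opening $\beta\in(\pi,2\pi)$, the harmonic function $r^{\pi/\beta}\cos(\pi\vartheta/\beta)$ satisfies the Neumann condition, and its gradient is not locally in $L_p$ for large $p$.

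$(iii)$ Equations in non-divergence form, as in \cite{KR26}, can be put in the form \eqref{main}. Let $\partial\cO\in C^{1,1}$. Suppose that the symmetric matrix $a$ and a predictable vector field $\ell$ are bounded and uniformly Lipschitz in $x$, with $\ell\cdot n\ge\delta$. On $\partial\cO$ put
\[
\xi=\frac{n\cdot an}{n\cdot\ell}\,\ell-an,\qquad m^{ij}=n_i\xi_j-\xi_in_j,
\]
and extend $m$ to a skew-symmetric Lipschitz matrix. Then $n_i(a+m)^{ij}$ is a positive multiple of $\ell^j$, and
$a^{ij}D_{ij}u=D_i((a+m)^{ij}D_ju)-(D_i(a+m)^{ij})D_ju$.
Thus the theorem covers the oblique condition $\ell\cdot Du=0$, with $\ell$ only measurable in time.
\end{remark}

The theory in \cite{AV25} uses power weights in time, with exponents in the range below.

\begin{theorem}\label{thm2}
Let $p>2$ and $0\le\nu<p/2-1$. Let Assumptions \ref{as1} and \ref{as2}$(\gamma)$ hold with $\gamma$ from Theorem \ref{thm1}. Suppose that $u_0=0$, that $f^i$ and $g$ are predictable and independent of $u$, and that the right-hand side below is finite. Then the solution $u\in\bW^1_2(T)$ satisfies
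\[
\bE\int_0^Tt^\nu\|u\|^p_{W^1_p}\,dt\le N\,\bE\int_0^Tt^\nu\Big(\sum_{i=0}^d\|f^i\|^p_{L_p}+\|g\|^p_{L_p}\Big)dt,
\]
where $N=N(d,p,\delta,K,R_0,\nu,T)$.
\end{theorem}

Our last result gives H\"older regularity up to the boundary.

\begin{theorem}\label{thm3}
In Theorem \ref{thm1}, let $p>d+2$ and $0<\alpha<1-(d+2)/p$. Then
\[
\bE\|u\|^p_{C^{\alpha/2,\alpha}([0,\tau]\times\overline\cO)}\le N\cN^p,
\]
where $N$ depends on $\alpha$ and on the parameters in Theorem \ref{thm1}.
\end{theorem}

\begin{remark}
$(i)$ In the setting of Remark \ref{rem1}$(i)$, suppose that $f^i(0)$, $g(0)$, $u_0$, and $Du_0$ are bounded. Then $u\in C^{1/2-\varepsilon,1-\varepsilon}([0,\tau]\times\overline\cO)$ almost surely, for every $\varepsilon\in(0,1/2)$. So the $C^{1-\varepsilon}$ regularity found in \cite{KR26} persists in non-smooth domains, for variable coefficients, and without any derivative of $g$.

$(ii)$ Our results are of first order and do not contain the higher order estimates of \cite{KR26}. We do not treat different exponents in time and space, or coefficients $\sigma$ that are only VMO in $x$.
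\end{remark}

\section{Some auxiliary estimates}\label{sec3}

For $p=2$, Theorem \ref{thm1} is contained in \cite{KR81}, which also gives uniqueness in $\bW^1_2(\tau)$. From now on $p>2$, Assumption \ref{as1} is in force, and
\[
\theta=\frac{p-2}{4pd},\qquad \frac1q=\frac1p+\theta,\qquad \frac1{q_0}=\frac1p+2\theta .
\]
Then $2<q_0<q<p$ and $d\theta<1/4$. Unless stated otherwise, $N$ depends only on $d,p,\delta,K$.

We consider the linear equation
\begin{equation}\label{lin}
du=\big(D_i(a^{ij}D_ju+f^i)-\lambda u+f^0\big)dt+\big(\sigma^{ik}D_iu+g^k\big)dw^k_t
\end{equation}
with the conormal condition, in the sense of \eqref{weak}. We write $f=(f^1,\dots,f^d)$ and $F=|f|+|f^0|+|g|$. For $E\subset\bR^{d+1}$ with time sections $E_t$, put
\[
\|\phi\|_E^p=\bE\int_E|\phi|^p\,dx\,dt,\qquad [\phi]^p_{s,E}=\bE\int\|\phi(t)\|^p_{L_s(E_t)}\,dt .
\]
The scaling $u\mapsto r^{-1}u(r^2t,rx)$ preserves the form of \eqref{lin} with $\lambda=0$. It replaces $R_0$ by $R_0/r$ and multiplies $f^0$ by $r$, while $Du$, $f$, and $g$ are only composed with the dilation.

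\subsection{Energy estimates}

For $M\ge1$ and a scalar or vector $y$, let
\[
\Phi(y)=p(p-1)\int_0^{|y|}\int_0^r(s\wedge M)^{p-2}\,ds\,dr,\qquad \mu=\mu(y)=|y|\wedge M .
\]
Then $\Phi\in C^2$, and $\Phi(y)\uparrow|y|^p$ as $M\to\infty$. With constants depending only on $p$,
\begin{equation}\label{Phi}
\Phi\approx\mu^{p-2}|y|^2,\qquad |\Phi'|\le N\mu^{p-2}|y|,\qquad \Phi''\approx\mu^{p-2}I,\qquad \Phi\le y\cdot\Phi' .
\end{equation}
In particular, $\mu^p\le N\Phi$ and $|\Phi'|\le N\Phi^{1-1/p}$. Since $\Phi''$ is bounded and continuous, It\^o's formula for variational solutions \cite{K13} applies to integrals of $\Phi$ against Lipschitz weights. The resulting stochastic integrals are martingales.

\begin{lemma}\label{energy}
Let $G$ be an open set. Let $u\in\bW^1_2(E)$ solve \eqref{lin} in $E=(s,s')\times G$, with $u(s)=0$.

$(i)$ If $\lambda>0$, then $\sqrt\lambda\|u\|_E\le N\big(\|f\|_E+\|g\|_E+\lambda^{-1/2}\|f^0\|_E\big)$.

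$(ii)$ If $\lambda=0$, $s'-s\le16$, and $W^1_2(G)\subset L_{2d/(d-1)}(G)$, then $\|u\|_E\le N[F]_{q_0,E}$. Here $N$ also depends on the embedding constant.
\end{lemma}

\begin{proof}
By It\^o's formula, the derivative of $\bE\int_G\Phi(u)\,dx$ equals
\[
\bE\int_G\Big(\Phi''(u)\big[\tfrac12|\sigma^{i}D_iu+g|^2-(a^{ij}D_ju+f^i)D_iu\big]+\Phi'(u)(f^0-\lambda u)\Big)dx .
\]
Let $\Theta=\Phi(u)^{1/2}$, so that $|D\Theta|^2\le N\Phi''(u)|Du|^2$. Parabolicity, Young's inequality, and \eqref{Phi} give
\begin{multline}\label{ito}
\frac d{dt}\bE\int_G\Theta^2+\bE\int_G\big(\lambda\Theta^2+N^{-1}|D\Theta|^2\big)\\
\le N\bE\int_G\big(\Theta^{2-4/p}(|f|^2+|g|^2)+\Theta^{2-2/p}|f^0|\big).
\end{multline}
For $(i)$, the number $X=(\bE\int_E\Theta^2)^{1/p}$ is finite, and H\"older's inequality yields
\[
\lambda X^2\le N(\|f\|_E+\|g\|_E)^2+NX\|f^0\|_E .
\]
Now let $M\to\infty$.

For $(ii)$, the choice of $q_0$ gives
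\[
\int_G\Theta^{2-4/p}F^2\le\|\Theta\|_{L_{s_1}}^{2-4/p}\|F\|^2_{L_{q_0}},\qquad
\int_G\Theta^{2-2/p}F\le\|\Theta\|_{L_{s_2}}^{2-2/p}\|F\|_{L_{q_0}},
\]
with $2\le s_2\le s_1=2d/(d-1)$. Both expressions are at most $\varepsilon\|\Theta\|^2_{W^1_2}+N_\varepsilon\|F\|^p_{L_{q_0}}$. We absorb $D\Theta$ in \eqref{ito}, apply Gronwall's lemma, and let $M\to\infty$.
\end{proof}

\subsection{Interior estimates}

We use the following consequence of the main theorem of Krylov \cite{K09}. There are $\gamma_1$, $\lambda_1$, and $N$, depending only on $d,p,\delta$, such that the following holds. Suppose that \eqref{osc} is satisfied with $\gamma=\gamma_1$ and $R_0=1$, and that $\lambda\ge\lambda_1$. Then every $\bW^1_p$ solution of \eqref{lin} in $E=(s,s')\times\bR^d$ with zero initial value satisfies
\begin{equation}\label{whole}
\|Du\|_E\le N\big(\|f\|_E+\|g\|_E+\lambda^{-1/2}\|f^0\|_E\big).
\end{equation}

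\begin{lemma}\label{interior}
Let \eqref{osc} hold with $\gamma\le\gamma_1$, and let $r\le R_0$. Suppose that $u\in\bW^1_p(Q_{2r})$ satisfies \eqref{lin} with $\lambda=0$, for test functions in $C_c^\infty(B_{2r})$. Then
\[
\|Du\|_{Q_r}\le N\big(\|f\|_{Q_{2r}}+\|g\|_{Q_{2r}}+r\|f^0\|_{Q_{2r}}+r^{-1}\|u\|_{Q_{2r}}\big).
\]
\end{lemma}

\begin{proof}
By scaling, $r=1$. Let $r_m=2-2^{-m}$ and $A_m=\|Du\|_{Q_{r_m}}$. Take cutoffs $\eta=\eta_m$ with $\eta=1$ on $Q_{r_m}$, $\eta=0$ outside $Q_{r_{m+1}}$ for $t<0$, and $|D\eta|^2+|\partial_t\eta|\le N4^m$. For any $\lambda$, the function $\eta u$ solves \eqref{lin} in $\bR^d$ with free terms
\[
\eta f^i-ua^{ij}D_j\eta,\qquad \eta f^0+(\lambda\eta+\partial_t\eta)u-(a^{ij}D_ju+f^i)D_i\eta,\qquad \eta g-u\sigma^iD_i\eta .
\]
We apply \eqref{whole} with $\lambda=4^m\Lambda$, where $\Lambda\ge\lambda_1$. This gives
\[
A_m\le N\Lambda^{-1/2}A_{m+1}+N_\Lambda2^m\big(\|F\|_{Q_2}+\|u\|_{Q_2}\big).
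\]
Choose $\Lambda$ with $N\Lambda^{-1/2}\le1/4$ and iterate, using that $A_m$ is bounded.
\end{proof}

\subsection{Poincar\'e inequalities}

Let Assumption \ref{as2}$(\gamma)$ hold with $\gamma\le\gamma_2$, where $\gamma_2=\gamma_2(d)$ is small. We record two geometric facts, valid for $x_0\in\partial\cO$.

First, there is $c_0=c_0(K)>0$ such that for $r\le R_0$ the set $\cO\cap B_r(x_0)$ contains a ball $W(x_0,r)$ of radius $c_0r$ on which
\begin{equation}\label{cork}
c_0r\le\rho\le r .
\end{equation}
This is immediate in case (A). In case (B), contract the inscribed ball towards $x_0$.

Second, for $r\le R_0/4$,
\begin{equation}\label{SP}
\inf_{c\in\bR}\|\phi-c\|_{L_p(\cO\cap B_r(x_0))}\le Nr^{1-d\theta}\|D\phi\|_{L_q(\cO\cap B_{2r}(x_0))} .
\end{equation}
In case (A) this follows by H\"older's inequality from the Sobolev--Poincar\'e inequality in Reifenberg flat domains \cite{CDK18}, used with the exponent $dp/(d+p)<q$. In case (B), see \cite[Lemmas 7.12 and 7.16]{GT}.

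In the next lemma and in Lemma \ref{key}, $R_0\ge20$ and $x_0\in\partial\cO$, and we write
\[
C_r=Q_r(0,x_0)\cap(\bR\times\cO),\qquad [\phi]=[\phi]_{q,C_{10}} .
\]

\begin{lemma}\label{poincare}
Let $u\in\bW^1_p$ solve \eqref{lin} in $(-100,0)\times\cO$ with $\lambda=0$. There is an $\cF_{-25}$-measurable random variable $c$ such that $\|u-c\|_{C_5}\le N([Du]+[F])$.
\end{lemma}

\begin{proof}
Take $\zeta\in C_c^\infty(W(x_0,1))$ with $\int\zeta=1$ and $|\zeta|+|D\zeta|\le N$. Put $c(t)=(u(t),\zeta)$ and $c=c(-25)$. By \eqref{SP}, $\|u-c(t)\|_{C_5}\le N[Du]$. Testing the equation with $\zeta$ and using the Burkholder--Davis--Gundy inequality, we get
\[
\bE\sup_{-25\le t\le0}|c(t)-c|^p\le N([Du]+[F])^p .\qedhere
\]
\end{proof}

\section{A simple equation: estimates near the boundary}\label{sec4}

In this section we study
\begin{equation}\label{model}
dv=D_i(\bar a^{ij}(t)D_jv)\,dt+\bar\sigma^{ik}(t)D_iv\,dw^k_t
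\end{equation}
in a domain $G$, with the conormal condition. The coefficients satisfy Assumption \ref{as1}, and one of the following holds.

(a) $G=\bR^d_+$, and $\bar a$ is Lipschitz in $t$, uniformly in $\omega$.

(b) $G$ is smooth and convex as in (B), with $R_0\ge20$ and $0\in\partial G$. The matrix $\bar a$ is constant, nonrandom, and symmetric.

No estimate will depend on the Lipschitz constant in (a) or on the smoothness of $G$ in (b). Put $G_r=Q_r\cap(\bR\times G)$. Throughout the section, $v\in\bW^1_2(G_4)$, $\|v\|_{G_4}<\infty$, and $v$ satisfies the weak form of \eqref{model} for all test functions in $C_c^\infty(B_4)$.

\begin{proposition}\label{layer}
For every $\kappa\in(0,1)$,
\[
\bE\int_{G_3}1_{\{\dist(x,\partial G)<\kappa\}}|Dv|^p\,dx\,dt\le N\kappa^{1/d}\|v\|^p_{G_4}.
\]
\end{proposition}

In case (b) we need the following inequality. Let $X,Y\in W^1_2(G;\bR^d)$ be tangent to $\partial G$, with $X$ a pointwise nonnegative multiple of $Y$. Then
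\begin{equation}\label{reilly}
\int_G\Div X\,\Div Y\,dx\ge\int_GD_iX^j\,D_jY^i\,dx .
\end{equation}
Indeed, by \cite[Theorem 3.1.1.1]{Gr85} and polarization, the difference of the two sides is the boundary integral of the second fundamental form evaluated at $(X,Y)$. It is nonnegative by convexity.

\begin{lemma}\label{H2}
We have $Dv\in\bW^1_2(G_r)$ for every $r<4$, and $n_i\bar a^{ij}D_jv=0$ on $\partial G\cap B_4$ in the sense of traces.
\end{lemma}

\begin{proof}
Interior regularity is standard, so we work near a boundary point. In case (b), a linear change of variables makes $\bar a=I$. In case (a), put $b^j=\bar a^{dj}/\bar a^{dd}$ for $j<d$, and replace $v$ by $v(t,x'+x_db(t),x_d)$. The new equation has $\bar a^{dj}=0$ for $j<d$. It also contains the term $x_d\dot b\cdot D_{x'}v\,dt$, which is locally square integrable. In both cases parabolicity is preserved, and the conormal direction is now $n$.

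Let $V=\{\phi\in W^2_2(G):n\cdot D\phi=0\}$. For $\phi\in V$,
\[
\int_G\bar a^{ij}D_{ij}\phi\,\Delta\phi\,dx\ge\int_G\bar a^{ij}D_{il}\phi\,D_{jl}\phi\,dx .
\]
In case (a) this is an equality, by integration by parts. In case (b) it is \eqref{reilly}. Hence the pair $(\bar a^{ij}D_{ij},\bar\sigma^{ik}D_i)$ is coercive for the triple $V\subset W^1_2(G)\subset L_2(G)$. By \cite{KR81}, the equation with zero initial value, a deterministic free term in $\bL_2$, and a stochastic free term in $\bW^1_2$ has a solution in $L_2(\Omega\times(-16,0);V)$. This solution also satisfies the weak conormal problem.

Now take a smooth cutoff $\zeta$, supported near the chosen point, with $\zeta=0$ near $t=-16$ and $n\cdot D\zeta=0$ on $\partial G$. Then $\zeta v$ solves the conormal problem with free terms of this kind. In particular, the vector field $v\bar aD\zeta$ is tangent and lies in $\bW^1_2$, so it contributes only its divergence. By uniqueness in $\bW^1_2$, $\zeta v$ takes values in $V$.
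\end{proof}

We let $y$ denote one of the following functions:

$(i)$ $y=D_lv$ with $l<d$, in case (a);

$(ii)$ $y=D_dv$, in case (a);

$(iii)$ $y=Dv$, in case (b).

\noindent A nonnegative Lipschitz function on $\overline{G_4}$ is called \emph{admissible} if it vanishes outside $\overline{G_r}$ for some $r<4$. For the choice $(ii)$, it is also required to vanish on $\partial G$.

\begin{lemma}\label{bern}
For every admissible $\eta$,
\begin{equation}\label{bern1}
\bE\int_{G_4}\big(\eta^p|y|^p+\eta^{p+2}|y|^{p-2}|Dy|^2\big)\le N\|v\|^p_{G_4},
\end{equation}
where $N$ also depends on the Lipschitz norm of $\eta$.
\end{lemma}

\begin{proof}
In case (b) we use coordinates in which $\bar a=I$; this affects only the constants in \eqref{bern1}. We claim that for admissible $\psi$,
\begin{equation}\label{sub}
N^{-1}\bE\int_{G_4}\psi\mu(y)^{p-2}|Dy|^2\le\bE\int_{G_4}\big(\Phi(y)\partial_t\psi-\bar a^{ij}D_i\psi\,D_j(\Phi(y))\big).
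\end{equation}

For $(i)$, $y$ solves \eqref{model} with the conormal condition. We apply It\^o's formula to $\int\psi\Phi(y)$, use parabolicity, and drop the nonnegative term at $t=0$.

For $(ii)$, $y$ solves \eqref{model} in the interior. The same computation applies with $\psi$ multiplied by $1\wedge(x_d/\varepsilon-1)_+$. Since $\psi\le Nx_d$, the additional term is at most a constant times $\bE\int_{G_r\cap\{x_d<2\varepsilon\}}|y||Dy|$. It tends to zero with $\varepsilon$, by Lemma \ref{H2}.

For $(iii)$, we use It\^o's formula in the triple $V\subset W^1_2\subset L_2$, after multiplying $v$ by a cutoff as in Lemma \ref{H2}. The field $X=\psi\Phi'(y)$ is a nonnegative multiple of the tangent field $y$. So the derivative of $\int\psi\Phi(Dv)$ in a direction $\phi$ is $-\int\phi\Div X$. By \eqref{reilly}, the term $\Delta v\,dt$ contributes
\[
-\int\Div X\,\Div y\le-\int\big(\psi\Phi''_{jm}(y)D_iy^jD_iy^m+D_i\psi\,D_i(\Phi(y))\big).
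\]
The It\^o correction is $\frac12\int\psi\Phi''_{jm}(y)\bar\sigma^{ik}\bar\sigma^{lk}D_iy^jD_ly^m$. Parabolicity again gives \eqref{sub}.

Now put
\[
I_0=\bE\int\eta^p\Phi(y),\qquad I_1=\bE\int\eta^{p+2}\mu^{p-2}|Dy|^2 .
\]
Both are finite by Lemma \ref{H2}. Taking $\psi=\eta^{p+2}$ in \eqref{sub} and using \eqref{Phi}, we get $I_1\le NI_0$.

Next we use $\Phi\le y\cdot\Phi'$ and integrate by parts, moving the derivative off $v$ in the first factor $y$. There is no boundary term: in $(i)$ the derivative is tangential, in $(ii)$ $\eta$ vanishes on $\partial G$, and in $(iii)$ $\Phi'(y)$ is tangent. Thus, for any $\varepsilon>0$,
\begin{align*}
I_0&\le N\bE\int|v|\,\mu^{p-2}\big(\eta^p|Dy|+\eta^{p-1}|y|\big)\\
&\le\varepsilon(I_1+I_0)+N_\varepsilon\bE\int(\eta\mu)^{p-2}v^2
\le\varepsilon(I_1+2I_0)+N_\varepsilon\|v\|^p_{G_4}.
\end{align*}
The last step uses $\mu^p\le N\Phi$. We choose $\varepsilon$ small and let $M\to\infty$.
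\end{proof}

\begin{proof}[Proof of Proposition \ref{layer}]
Fix a smooth cutoff $\eta_1$, equal to $1$ on $Q_{7/2}$ and vanishing outside $Q_{15/4}$ for $t<0$.

\textit{Case} (b). By \eqref{bern1}, the function $\Theta=\eta_1^{(p+2)/2}|Dv|^{p/2}$ satisfies
\[
\bE\int\|\Theta\|^2_{W^1_2(G)}\,dt\le N\|v\|^p_{G_4}.
\]
The domain $G$ satisfies a cone condition determined by $K$. Hence $W^1_2(G)\subset L_{2d/(d-1)}(G)$, with a constant depending only on $d$ and $K$. By convexity, the points of $G\cap B_3$ within distance $\kappa$ of $\partial G$ form a set of measure at most $N\kappa$. H\"older's inequality proves the assertion.

\textit{Case} (a). It suffices to prove
\begin{equation}\label{half}
\bE\int_{G_3}x_d^{-1/2}|Dv|^p\le N\|v\|^p_{G_4}.
\end{equation}
For $l<d$, \eqref{bern1} bounds the integral of $|D_d(\eta_1^{p+2}|D_lv|^p)|$. Therefore
\begin{equation}\label{tan}
\bE\int\!\!\int\sup_{x_d\ge0}\big(\eta_1^{p+2}|D_{x'}v|^p\big)\,dx'\,dt\le N\|v\|^p_{G_4}.
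\end{equation}
This gives \eqref{half} for the tangential derivatives.

Let $y=D_dv$. By Lemma \ref{H2}, $|y|\le N|D_{x'}v|$ on $\{x_d=0\}$. By \eqref{tan}, and by \eqref{bern1} with $\eta=x_d\eta_1$,
\begin{equation}\label{two}
\bE\int_{Q_{7/2}\cap\{x_d=0\}}|y|^p\,dx'\,dt+\bE\int_{G_{7/2}}x_d^p|y|^p\le N\|v\|^p_{G_4}.
\end{equation}
We improve the weight by a barrier. Let $\chi\ge0$ be smooth on $(0,\infty)$, with
\[
\chi(s)=2s-\tfrac43s^{3/2}\quad(0\le s\le1),\qquad \chi(s)=0\quad(s\ge2).
\]
Let $\eta_2(t,x')\in[0,1]$ be smooth, equal to $1$ if $t\ge-9$ and $|x'|\le3$, and zero if $t\le-10$ or $|x'|\ge3.2$. For small $\varepsilon>0$, put
\[
\zeta=\varepsilon\eta_2,\qquad s=x_d/\zeta,\qquad \psi=\zeta^{p+2}\chi(s),
\]
with $\psi=0$ where $\zeta=0$. This function is admissible and vanishes outside $\overline{G_{7/2}}$.

We have $D_d^2\psi=\zeta^p\chi''(s)$. Since $\chi$, $\chi'$, and $s\chi''$ are bounded, $\partial_t\psi$ and all other second derivatives of $\psi$ are bounded by $N\varepsilon\zeta^p$. Recall that $\bar a^{dd}\ge\delta$ and $\chi''=-s^{-1/2}$ on $(0,1]$. Hence we can fix $\varepsilon=\varepsilon(d,p,\delta)$ so that
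\[
\partial_t\psi+\bar a^{ij}D_{ij}\psi\le
\begin{cases}-\frac\delta2\,\zeta^{p+1/2}x_d^{-1/2},&0<x_d\le\zeta,\\ Nx_d^p,&x_d>\zeta.\end{cases}
\]

We integrate by parts in \eqref{sub}. This is legitimate because $\Phi(y)$ is locally in $W^1_1$ up to the boundary, and the singularity $x_d^{-1/2}$ is integrable. The result is
\[
0\le\bE\int_{G_4}\Phi(y)\big(\partial_t\psi+\bar a^{ij}D_{ij}\psi\big)+\bE\int_{\{x_d=0\}}2\bar a^{dd}\zeta^{p+1}\Phi(y)\,dx'\,dt .
\]
Together with \eqref{two} and $\Phi(y)\le|y|^p$, this yields
\[
\bE\int_{G_3\cap\{x_d<\varepsilon\}}x_d^{-1/2}\Phi(y)\le N\|v\|^p_{G_4}.
\]
Let $M\to\infty$. The region $x_d\ge\varepsilon$ is covered by \eqref{two}. This proves \eqref{half}.
\end{proof}

\section{A priori estimates}\label{sec5}

In this section $\gamma\le\gamma_1\wedge\gamma_2$. In case (B) we assume that $\partial\cO$ is smooth; the constants do not depend on its smoothness. For $\kappa\in(0,1/4]$, define
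\[
S=C_1\cap\{\kappa<\rho\le2\kappa\},\qquad S'=C_2\cap\{\kappa/2<\rho<3\kappa\}.
\]

\begin{lemma}[Estimate in one layer]\label{key}
For every $\varepsilon>0$ there are $\kappa\in(0,1/4]$, $\gamma>0$, and $N_\varepsilon$, depending only on $d,p,\delta,K,\varepsilon$, with the following property. Suppose that Assumption \ref{as2}$(\gamma)$ holds with $R_0\ge20$. Let $u\in\bW^1_p$ solve \eqref{lin} in $(-100,0)\times\cO$ with $\lambda=0$. Then
\[
\|Du\|_S\le\varepsilon[Du]+N_\varepsilon\big([F]+\|F\|_{S'}\big).
\]
\end{lemma}

\begin{proof}
Put $\cA=[Du]+[F]$; we may assume $0<\cA<\infty$. By Lemma \ref{poincare}, after subtracting $c$ from $u$ on the time interval $(-25,0)$,
\begin{equation}\label{ubound}
\|u\|_{C_5}\le N\cA .
\end{equation}
We use one more parameter $h$, and require
\[
20\gamma\le h\le\kappa/8,\qquad \varpi:=h^\theta+\gamma^\theta+h^{-d-1}\gamma^{1/2}\le1 .
\]

\textit{Step 1. Freezing the coefficients.}
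Let $\bar a(t)$ and $\bar\sigma(t)$ be the averages of $a$ and $\sigma$ over $(t-1/m,t)\times B_{10}(x_0)$. They are predictable, and they satisfy Assumption \ref{as1} by Jensen's inequality. Moreover, $\bar a$ is Lipschitz in $t$, and in case (B) it is constant and symmetric.

As $m\to\infty$, these averages converge boundedly, for almost every $(\omega,t)$, to the averages over $B_{10}(x_0)$. Since $1/q_0-1/q=\theta$, H\"older's inequality, \eqref{osc}, and dominated convergence show that for large $m$,
\begin{equation}\label{freeze}
\big[(|a-\bar a|+|\sigma-\bar\sigma|)|Du|\big]_{q_0,C_5}\le N\gamma^\theta\cA .
\end{equation}
We fix such an $m$.

\textit{Step 2. Passing to a model domain.}
We construct a domain $G$ as in Section \ref{sec4} and a function $U\in\bW^1_2(G_4)$. For test functions in $C_c^\infty(B_4)$, it will solve \eqref{lin} in $G_4$ with coefficients $\bar a,\bar\sigma$, with $\lambda=0$, and with some free terms $\tilde f,\tilde f^0,\tilde g$. Writing $\tilde F=|\tilde f|+|\tilde f^0|+|\tilde g|$, we shall have
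\begin{equation}\label{U}
\|U\|_{G_4}\le N\cA,\qquad \|u-U\|_{S'}\le N\varpi\cA,\qquad [\tilde F]_{q_0,G_4}\le N\varpi\cA+N[F],
\end{equation}
and
\begin{equation}\label{incl}
S'\subset G_3\cap\{\dist(x,\partial G)<3\kappa\}.
\end{equation}

In case (B), take $x_0=0$, $G=\cO$, and $U=u$. Then
\[
\tilde f=f+(a-\bar a)Du,\qquad \tilde f^0=f^0,\qquad \tilde g=g+(\sigma^i-\bar\sigma^i)D_iu,
\]
and \eqref{U} follows from \eqref{ubound} and \eqref{freeze}.

In case (A), choose coordinates with $x_0=-10\gamma e_d$ and
\[
\bR^d_+\cap B_{10}(x_0)\subset\cO\cap B_{10}(x_0)\subset\{x_d>-20\gamma\}.
\]
Take $G=\bR^d_+$. The set $\Sigma=(\cO\cap B_5(x_0))\setminus G$ has measure at most $N\gamma$. On $S'$ we have $\rho-20\gamma\le x_d\le\rho$, so $3h<x_d<3\kappa$. This gives \eqref{incl}.

Let $k\ge0$ be the standard radial mollifier supported in $B_h$, and let $x^*=(x',-x_d)$. For $x\in G\cap B_4$, define
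\[
\cK^\pm\phi(x)=\big(k*(1_\cO\phi)\big)(x)\pm\big(k*(1_\cO\phi)\big)(x^*).
\]
For $1\le s\le\infty$, these operators map $L_s(\cO\cap B_5(x_0))$ to $L_s(G\cap B_4)$ with norm at most $2$. Put $U=\cK^+u$. The first bound in \eqref{U} follows from \eqref{ubound}.

Let $\varphi\in C_c^\infty(B_4)$, and let $\hat\varphi$ be the even extension of $\varphi|_G$. Then $(U,\varphi)_G=(u,k*\hat\varphi)_\cO$. We use $k*\hat\varphi$ as a test function for $u$. Since $D_i\hat\varphi$ is even for $i<d$ and odd for $i=d$, the function $U$ solves the required equation with $\tilde f^0=\cK^+f^0$ and
\[
\tilde f^i=\cK^{\pm}(a^{ij}D_ju+f^i)-\bar a^{ij}D_jU,\qquad
\tilde g=\cK^+(\sigma^iD_iu+g)-\bar\sigma^iD_iU .
\]
The minus sign in $\cK^\pm$ is used only for $i=d$.

Suppose that $x_d>2h$. Then $B_h(x)\subset\cO$ and $B_h(x^*)\cap\cO=\emptyset$. So near $x$ we have $U=k*u$ and
\[
\tilde f=k*\big(f+(a-\bar a)Du\big),\qquad \tilde g=k*\big(g+(\sigma^i-\bar\sigma^i)D_iu\big).
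\]
By \eqref{freeze}, this region contributes at most $N\gamma^\theta\cA+N[F]$ to $[\tilde F]_{q_0,G_4}$. It also contains $S'$. There $|u-k*u|$ is bounded by the convolution of $|Du|$ with $N|x|^{1-d}1_{B_h}$. Young's inequality gives
\[
\|u-U\|_{S'}\le Nh^{1-d\theta}[Du]\le Nh^\theta\cA .
\]

Now suppose that $x_d\le2h$. We split $U=\cK^+(1_Gu)+\cK^+(1_\Sigma u)$. The first term is the mollification of the even extension of $u|_G$, so its gradient is bounded by $\cK^+|Du|$. In the second term we differentiate $k$. Therefore
\[
\tilde F\le N\cK^+(|Du|+F)+Nh^{-d-1}\int_\Sigma|u|\,dx .
\]
The strip $\{0<x_d\le2h\}\cap B_4$ has measure at most $Nh$, and $|\Sigma|\le N\gamma$. By H\"older's inequality and \eqref{ubound}, the strip contributes at most $N(h^\theta+h^{-d-1}\gamma^{1/2})\cA$ to $[\tilde F]_{q_0,G_4}$. This proves \eqref{U}.

\textit{Step 3. Comparison.}
Let $z\in\bW^1_2$ solve \eqref{lin} in $(-16,0)\times G$ with coefficients $\bar a,\bar\sigma$, with $\lambda=0$, and with $z(-16)=0$. Its free terms are $\tilde f,\tilde f^0,\tilde g$, extended by zero outside $B_4$. It exists by \cite{KR81}. Lemma \ref{energy}$(ii)$ and \eqref{U} give
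\begin{equation}\label{z}
\|z\|_{G_4}\le N\varpi\cA+N[F].
\end{equation}
The function $v=U-z$ solves \eqref{model} in $G_4$, and $\|v\|_{G_4}\le N\cA$. By Proposition \ref{layer} and \eqref{incl},
\begin{equation}\label{v}
\|Dv\|_{S'}\le N\kappa^{1/(pd)}\cA .
\end{equation}

In $S'$, the difference $u-v=(u-U)+z$ belongs to $\bW^1_p$. It satisfies \eqref{lin} with the original coefficients and the free terms
\[
f+(a-\bar a)Dv,\qquad f^0,\qquad g+(\sigma^i-\bar\sigma^i)D_iv .
\]
Cover $S$, up to a null set, by cylinders of radius $\kappa/4$ whose doubles lie in $S'$ and have bounded overlap. Lemma \ref{interior}, together with \eqref{U}, \eqref{z}, and \eqref{v}, yields
\begin{align*}
\|Du\|_S&\le N\big(\|Dv\|_{S'}+\|F\|_{S'}+\kappa^{-1}\|u-v\|_{S'}\big)\\
&\le N\big(\kappa^{1/(pd)}+\kappa^{-1}\varpi\big)\cA+N\kappa^{-1}[F]+N\|F\|_{S'}.
\end{align*}
Here $N$ is independent of $\kappa,h,\gamma$. We choose $\kappa$ first, then $h$, and finally $\gamma$, so that the coefficient of $\cA$ is at most $\varepsilon$.
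\end{proof}

We now sum over all layers. In the rest of the paper, $\|\cdot\|$ without a subscript is the norm of $\bL_p(T)$.

\begin{lemma}[A priori estimate]\label{apriori}
There is $\gamma=\gamma(d,p,\delta,K)>0$ with the following property. Suppose that Assumption \ref{as2}$(\gamma)$ holds and $\lambda\ge(20/R_0)^2$. Then every solution $u\in\bW^1_p(T)$ of \eqref{lin} with $u(0)=0$ satisfies
\begin{equation}\label{ap}
\sqrt\lambda\|u\|+\|Du\|\le N\big(\|f\|+\|g\|+\lambda^{-1/2}\|f^0\|\big).
\end{equation}
\end{lemma}

\begin{proof}
For $t<0$, let $u$, $\sigma$, and the free terms be zero, and put $\cF_t=\cF_0$. For such $t$ take $a=I$ in case (A) and $a=a(x)$ in case (B). The equation then holds for all $t<T$. We treat $-\lambda u$ as a part of the free term, and set
\[
R=\lambda^{-1/2},\qquad H=|f|+|g|+R|f^0-\lambda u| .
\]
Fix $\varepsilon>0$, and take $\kappa$ and $\gamma$ from Lemma \ref{key}.

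For each $r=2^{-j}R$ with $j\ge0$, choose a maximal $r/2$-separated subset of $\partial\cO$. Let $\mathcal I$ be the family of triples $\iota=(r,t_0,x_0)$, where $x_0$ belongs to this subset and $t_0\in\{T,T-r^2,T-2r^2,\dots\}$. Define
\begin{gather*}
S_\iota=Q_r(t_0,x_0)\cap\{x\in\cO,\ \kappa r<\rho\le2\kappa r\},\\
S'_\iota=Q_{2r}(t_0,x_0)\cap\{x\in\cO,\ \kappa r/2<\rho<3\kappa r\},\\
\langle\phi\rangle_\iota=r^d\,\bE\int_{t_0-100r^2}^{t_0}\Big(r^{-d}\int_{\cO\cap B_{10r}(x_0)}|\phi|^q\,dx\Big)^{p/q}dt .
\end{gather*}
Since $r\le R\le R_0/20$, Lemma \ref{key} gives, after scaling,
\begin{equation}\label{scaled}
\|Du\|^p_{S_\iota}\le N\varepsilon^p\langle Du\rangle_\iota+N_\varepsilon\big(\langle H\rangle_\iota+\|H\|^p_{S'_\iota}\big).
\end{equation}
The sets $S_\iota$ cover $\{t<T,\ x\in\cO,\ \rho\le2\kappa R\}$ up to a null set. The sets $S'_\iota$ have bounded overlap.

We claim that
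\begin{equation}\label{carleson}
\sum_{\iota\in\mathcal I}\langle\phi\rangle_\iota\le N\|\phi\|^p,
\end{equation}
with $N$ independent of $\varepsilon$ and $\kappa$. Let $\mathcal M$ be the Hardy--Littlewood maximal operator in $x$. At every point of $W(x_0,r)$, the inner average in $\langle\phi\rangle_\iota$ is at most $N\mathcal M(1_\cO|\phi|^q)$. Therefore
\[
\langle\phi\rangle_\iota\le N\bE\int_{(t_0-100r^2,t_0)\times W(x_0,r)}\big(\mathcal M(1_\cO|\phi|^q)\big)^{p/q}dx\,dt .
\]
By \eqref{cork}, a point $x$ can lie in $W(x_0,r)$ only if $\rho(x)\le r\le\rho(x)/c_0$. So these sets of integration have bounded overlap, even when all scales are counted together. Since $p/q>1$, the maximal theorem proves \eqref{carleson}.

The region $\{\rho>2\kappa R\}$ is covered by cylinders of radius $\kappa R$ whose doubles are interior and have bounded overlap. We apply Lemma \ref{interior} to them, and add the sum of \eqref{scaled} over $\mathcal I$. This gives
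\[
\|Du\|^p\le N\varepsilon^p\|Du\|^p+N_\varepsilon\big(\|H\|^p+R^{-p}\|u\|^p\big).
\]
Choosing $\varepsilon$ with $N\varepsilon^p\le1/2$ fixes $\gamma$. Finally, $R\lambda=R^{-1}=\sqrt\lambda$, and $\sqrt\lambda\|u\|$ is bounded by Lemma \ref{energy}$(i)$. This proves \eqref{ap}.
\end{proof}

\section{Proof of the main theorems}\label{sec6}

\subsection{Proof of Theorem \ref{thm1}}

We need one deterministic fact. Suppose that (A) holds with $\gamma\le\gamma_3(d,p)$, or that $\cO$ is smooth. If $\phi\in W^1_2(\cO)$ is a weak solution of $\Delta\phi=b$ with zero Neumann data, then
\begin{equation}\label{ell}
\|\phi\|_{W^1_p(\cO)}\le N(\cO,p)\big(\|\phi\|_{L_\infty}+\|b\|_{L_\infty}\big).
\end{equation}
This is a special case of the $W^1_p$-theory of the elliptic conormal problem \cite{BW05,DK12}. Only the finiteness of the constant is used.

\begin{lemma}\label{solv}
There is $\gamma=\gamma(d,p,\delta,K)>0$ with the following property. Suppose that Assumption \ref{as2}$(\gamma)$ holds and $\lambda\ge\lambda_0:=(40/R_0)^2$. Then for all $f,f^0,g\in\bL_p(T)$, the solution of \eqref{lin} with $u(0)=0$ belongs to $\bW^1_p(T)$ and satisfies \eqref{ap}.
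\end{lemma}

\begin{proof}
Assume first that (A) holds, or that (B) holds and $\cO$ is smooth.

Let $a=I$ and $\sigma=0$, and let $P_t$ be the Neumann heat semigroup. For $\varphi\in C_c^\infty(\cO)$, the functions $P_t\varphi$ and $\Delta P_t\varphi=P_t\Delta\varphi$ are bounded uniformly in $t$. By \eqref{ell}, $\sup_t\|P_t\varphi\|_{W^1_p}<\infty$.

Consider free terms with finitely many nonzero components, each a finite sum of products $\xi(\omega,t)\varphi(x)$ with $\xi$ bounded and predictable and $\varphi\in C_c^\infty(\cO)$. The solution is
\[
u(t)=\int_0^te^{-\lambda(t-s)}P_{t-s}(D_if^i+f^0)\,ds+\int_0^te^{-\lambda(t-s)}P_{t-s}g^k\,dw^k_s .
\]
By the Burkholder--Davis--Gundy and Minkowski inequalities, $u\in\bW^1_p(T)$. Such free terms are dense in $\bL_p(T)$. Hence Lemma \ref{apriori} proves the assertion for $a=I$ and $\sigma=0$.

The coefficients $sa+(1-s)I$ and $s\sigma$, with $s\in[0,1]$, satisfy Assumptions \ref{as1} and \ref{as2}$(\gamma)$ with the same constants. So \eqref{ap} and the method of continuity prove the assertion for $a$ and $\sigma$.

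For a general domain in (B), take smooth convex domains $\cO_m\uparrow\cO$ satisfying (B) with $2K$ and $R_0/2$ in place of $K$ and $R_0$. Let $u_m$ be the solution in $\cO_m$. By \eqref{ap}, along a subsequence,
\[
1_{\cO_m}u_m\rightharpoonup u,\qquad 1_{\cO_m}Du_m\rightharpoonup Du\qquad\text{in }\bL_p(T),
\]
and $u$ satisfies \eqref{ap}. Each term of the weak formulation is a bounded linear expression in these functions. Hence $u$ satisfies it for almost every $(\omega,t)$. By \cite{KR81}, $u$ has a continuous $L_2$-valued version, which is the solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Only existence in $\bW^1_p$ and \eqref{est} remain to be proved. Multiplying the free terms by $1_{t\le\tau}$, we may assume $\tau=T$.

The function $e^{-\lambda t}(u-u_0)$ must solve an equation of the form \eqref{lin} with zero initial value. Its free terms are Lipschitz in the unknown with the same constant $L$. Their values at zero are bounded in $\bL_p(T)$ by $N\cN$.

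Equip $\bW^1_p(T)$ with the norm $\sqrt\lambda\|\phi\|+\|D\phi\|$. Map $\phi$ to the solution given by Lemma \ref{solv}, with the free terms evaluated at $\phi$. By \eqref{ap}, this map has Lipschitz constant at most $NL\lambda^{-1/2}$ when $\lambda\ge1\vee\lambda_0$. For large $\lambda$ it is a contraction. Its fixed point gives the solution and \eqref{est}.
\end{proof}

\subsection{Proof of the weighted and H\"older estimates}

\begin{proof}[Proof of Theorem \ref{thm2}]
Since $\nu<p/2-1$, H\"older's inequality shows that the free terms lie in $\bL_2(T)$. By approximation and Fatou's lemma, we may assume that they vanish near $t=0$. Then $u\in\bW^1_p(T)$ by Theorem \ref{thm1}.

Put $m=p/2-1-\nu>0$. We multiply \eqref{ito}, with $\lambda=0$, by $t^{-m}$, integrate, and let $M\to\infty$. This gives
\[
m\,\bE\int_0^Tt^{\nu-p/2}\|u\|^p_{L_p}dt\le N\bE\int_0^Tt^{-m}\big(\|u\|_{L_p}^{p-2}\|F\|_{L_p}^2+\|u\|^{p-1}_{L_p}\|f^0\|_{L_p}\big)dt .
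\]
By H\"older's inequality,
\begin{equation}\label{hardy}
\bE\int_0^Tt^{\nu-p/2}\|u\|^p_{L_p}dt\le N\bE\int_0^Tt^\nu\|F\|^p_{L_p}dt .
\end{equation}

For $j\ge1$, let $\zeta_j(t)$ be a cutoff equal to $1$ on $[2^{-j}T,2^{1-j}T]$ and supported in $J_j=[2^{-j-1}T,2^{2-j}T]$, with $|\zeta_j'|\le N2^j$. Then $\zeta_ju$ solves \eqref{lin} with $\lambda=2^j\lambda_0$ and free terms
\[
\zeta_jf,\qquad \zeta_jf^0+(\zeta_j'+\lambda\zeta_j)u,\qquad \zeta_jg .
\]
By Lemma \ref{solv},
\[
\|\zeta_jDu\|\le N\big(\|1_{J_j}F\|+2^{j/2}\|1_{J_j}u\|\big).
\]
We raise this to the power $p$, multiply by $2^{-j\nu}$, sum over $j$, and use \eqref{hardy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
As before, we may assume $\tau=T$. Extend $u$ by $u_0$ for $-R_0^2<t<0$. Then $u$ solves a linear equation \eqref{lin} with $\lambda=0$. By \eqref{est}, the $L_p$ norms of $Du$ and $F$ are at most $N\cN$.

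Let $r\le R_0/20$, $t_0\in[0,T]$, and $x_0\in\overline\cO$, and put $Q=Q_r(t_0,x_0)\cap(\bR\times\cO)$. There is a random variable $c_Q$ such that
\[
\|u-c_Q\|_Q\le Nr\,\big\||Du|+F\big\|_{Q_{11r}(t_0,x_0)\cap(\bR\times\cO)} .
\]
If $\rho(x_0)<r$, this is Lemma \ref{poincare}, rescaled and applied at a nearest boundary point. Otherwise the proof of that lemma applies in the ball $B_r(x_0)$.

For each $r=2^{-j}R_0/20$, $j\ge0$, choose a family $\mathcal Q_r$ of such sets with bounded overlap. We choose it so that every such set of radius $r/2$ lies in one of its members. Let $\varepsilon=p(1-\alpha)-d-2>0$, and define
\[
\Xi=\sum_rr^{\varepsilon-p}\sum_{Q\in\mathcal Q_r}\int_Q|u-c_Q|^p\,dx\,dt .
\]
Then $\bE\,\Xi\le N\cN^p\sum_rr^\varepsilon\le N\cN^p$. Almost surely, for all $r$ and all $Q\in\mathcal Q_r$,
\[
\int_Q|u-c_Q|^p\,dx\,dt\le\Xi\,r^{d+2+\alpha p}.
\]
By \eqref{cork}, $|Q|\ge N^{-1}r^{d+2}$. Campanato's characterization of parabolic H\"older spaces now bounds the $p$th power of the $C^{\alpha/2,\alpha}$ norm of $u$ by
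\[
N\Xi+N\int_{-R_0^2}^T\|u\|^p_{L_p}\,dt .
\]
Taking expectations completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A24} A. Agresti, \emph{On anomalous dissipation induced by transport noise}, arXiv:2405.03525.

\bibitem{AV25} A. Agresti and M. Veraar, \emph{Nonlinear SPDEs and maximal regularity: an extended survey}, arXiv:2501.18561.

\bibitem{BW05} S.-S. Byun and L. Wang, \emph{The conormal derivative problem for elliptic equations with BMO coefficients on Reifenberg flat domains}, Proc. London Math. Soc. (3) \textbf{90} (2005), 245--272.

\bibitem{CP98} L. A. Caffarelli and I. Peral, \emph{On $W^{1,p}$ estimates for elliptic equations in divergence form}, Comm. Pure Appl. Math. \textbf{51} (1998), 1--21.

\bibitem{CDK18} J. Choi, H. Dong, and D. Kim, \emph{Conormal derivative problems for stationary Stokes system in Sobolev spaces}, Discrete Contin. Dyn. Syst. \textbf{38} (2018), 2349--2374.

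\bibitem{DJK} H. Dong, P. Jung, and D. Kim, \emph{$L_p$-estimates of the conormal derivative problem for parabolic equations with time measurable coefficients and $A_p$-weights}, preprint.

\bibitem{DK12} H. Dong and D. Kim, \emph{The conormal derivative problem for higher order elliptic systems with irregular coefficients}, Contemp. Math. \textbf{581} (2012), 69--97.

\bibitem{Du20} K. Du, \emph{$W^{2,p}$-solutions of parabolic SPDEs in general domains}, Stochastic Process. Appl. \textbf{130} (2020), 1--19.

\bibitem{Du26} K. Du, \emph{Schauder estimates and classical solutions of the Dirichlet problem for stochastic parabolic equations}, arXiv:2604.17973.

\bibitem{F90} F. Flandoli, \emph{Dirichlet boundary value problem for stochastic parabolic equations: compatibility relations and regularity of solutions}, Stochastics Stochastics Rep. \textbf{29} (1990), 331--357.

\bibitem{GS24} P. Gassiat and B. Seeger, \emph{The Neumann problem for fully nonlinear SPDE}, Ann. Appl. Probab. \textbf{34} (2024); arXiv:2110.10337.

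\bibitem{GSh10} J. Geng and Z. Shen, \emph{The Neumann problem and Helmholtz decomposition in convex domains}, J. Funct. Anal. \textbf{259} (2010), 2147--2164.

\bibitem{G19} M. Gerencs\'er, \emph{Boundary regularity of stochastic PDEs}, Ann. Probab. \textbf{47} (2019), 804--834.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Gr85} P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.

\bibitem{Kim04} K.-H. Kim, \emph{On $L_p$-theory of stochastic partial differential equations of divergence form in $C^1$ domains}, Probab. Theory Related Fields \textbf{130} (2004), 473--492.

\bibitem{KR26} K.-H. Kim and J. Ryu, \emph{The Neumann problem for stochastic partial differential equations}, arXiv:2610.24493.

\bibitem{K94} N. V. Krylov, \emph{A $W^n_2$-theory of the Dirichlet problem for SPDEs in general smooth domains}, Probab. Theory Related Fields \textbf{98} (1994), 389--421.

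\bibitem{K03} N. V. Krylov, \emph{Brownian trajectory is a regular lateral boundary for the heat equation}, SIAM J. Math. Anal. \textbf{34} (2003), 1167--1182.

\bibitem{K07} N. V. Krylov, \emph{Parabolic and elliptic equations with VMO coefficients}, Comm. Partial Differential Equations \textbf{32} (2007), 453--475.

\bibitem{K09} N. V. Krylov, \emph{On divergence form SPDEs with VMO coefficients}, SIAM J. Math. Anal. \textbf{40} (2009), 2262--2285.

\bibitem{K13} N. V. Krylov, \emph{A relatively short proof of It\^o's formula for SPDEs and its applications}, Stoch. Partial Differ. Equ. Anal. Comput. \textbf{1} (2013), 152--174.

\bibitem{KL99} N. V. Krylov and S. V. Lototsky, \emph{A Sobolev space theory of SPDEs with constant coefficients in a half space}, SIAM J. Math. Anal. \textbf{31} (1999), 19--33.

\bibitem{KR81} N. V. Krylov and B. L. Rozovskii, \emph{Stochastic evolution equations}, J. Soviet Math. \textbf{16} (1981), 1233--1277.

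\bibitem{LV21} E. Lorist and M. Veraar, \emph{Singular stochastic integral operators}, Anal. PDE \textbf{14} (2021), 1443--1507.

\bibitem{NVW12} J. van Neerven, M. Veraar, and L. Weis, \emph{Maximal $L^p$-regularity for stochastic evolution equations}, SIAM J. Math. Anal. \textbf{44} (2012), 1372--1414.

\end{thebibliography}

\end{document}
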